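\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\title{Left $3$-Engel elements in locally graded groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a locally graded group, for example a residually finite group. We show that every left $3$-Engel element of $G$ lies in the Hirsch-Plotkin radical, with no condition on the order of the element or on the exponent of $G$. Moreover, any $r$ such elements generate a nilpotent subgroup whose class is bounded in terms of $r$. For arbitrary groups the problem is reduced to a question about involutory automorphisms of finitely generated simple groups.
\end{abstract}

\section{Introduction}

An element $a$ of a group $G$ is a left $n$-Engel element if
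$$[g,\underbrace{a,\ldots ,a}_{n}]=1$$
for all $g\in G$, where commutators are left-normed. By a theorem of Baer \cite{Baer}, such an element belongs to the Hirsch-Plotkin radical $HP(G)$ when $G$ satisfies the maximal condition. Without a condition on $G$ this is true for $n\leq 2$ and false for large $n$ (see \cite{Tr}). The case $n=3$ is a well-known open problem.

Abdollahi \cite{Ab} proved that two left $3$-Engel elements always generate a nilpotent group. The problem was then solved for groups of exponent $5$ by Traustason \cite{Tr}, for groups of exponent $60$ by Tracey and Traustason \cite{TT}, and for elements of odd order by Jabara and Traustason \cite{JT}. Hadjievangelou and Traustason \cite{HT} showed that a left $3$-Engel element is in $HP(G)$ if it is {\it strong}, which means that any three of its conjugates generate a nilpotent group of class at most $3$. They point out that the problem is open even for residually finite groups, and that the analogous statement for Lie algebras fails in characteristic $2$. One cannot expect the normal closure of the element to be nilpotent \cite{NTT}.

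In this paper we settle the residually finite case. More generally we treat {\it locally graded} groups, in which every non-trivial finitely generated subgroup has a proper subgroup of finite index. Engel elements of residually finite groups are usually studied by means of Zel'manov's theorem on Lie algebras with a polynomial identity \cite{Ze}, typically under the assumption that the group satisfies a law \cite{BS,STT}. No law is given here, and we rely instead on the theorem of Kostrikin and Zel'manov on sandwich algebras \cite{KZ}.

Recall from \cite{Ab} that $a$ is left $3$-Engel exactly when all the subgroups $\langle a,a^{g}\rangle$ are nilpotent of class at most $2$. In particular the powers of $a$ are then left $3$-Engel as well. This criterion leads to the following notion from \cite{Tr}.

{\bf Definition}. A group $G=\langle x_{1},\ldots ,x_{r}\rangle$ is a {\it sandwich group} of rank $r$ if each subgroup $\langle x_{i},x_{j}^{g}\rangle$, $g\in G$, is nilpotent of class at most $2$.

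{\bf Remark}. Sandwich groups of rank $3$ are nilpotent, and have class at most $3$ if the generators have odd order \cite{Tr}. Certain sandwich groups generated by $4$ involutions are shown to be finite in \cite{TT}. To our knowledge, earlier work on the free sandwich groups generated by involutions, including machine computation of their nilpotent quotients, has been confined to rank at most $4$.

{\bf Reduction to involutions}. For elements of finite order a reduction to prime order is given in \cite{TT}. The next lemma lets us include elements of infinite order.

\begin{lemm}\label{power}
Suppose that $G$ has a left $3$-Engel element outside $HP(G)$. Then $G/HP(G)$ contains an infinite sandwich group generated by finitely many involutions.
\end{lemm}
{\bf Proof}\ \ Let $F$ be the free sandwich group of rank $3$. It is nilpotent, and its finite quotients of odd order have class at most $3$. In a finitely generated nilpotent group, only the $2$-elements vanish in all finite quotients of odd order \cite{Gr}. So $\gamma_{4}(F)$ is a finite $2$-group, and there is a normal subgroup of $F$, of $2$-power index $q$, that meets $\gamma_{4}(F)$ trivially. This subgroup has class at most $3$ and contains the $q$th powers of the generators. Hence, for every left $3$-Engel element $a\in G$, the element $a^{q}$ is strong, and $a^{q}\in HP(G)$ by \cite{HT}.

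Passing to a power, we therefore find a left $3$-Engel element $a\notin HP(G)$ with $a^{2}\in HP(G)$. Some finitely many conjugates of $a$ generate a non-nilpotent subgroup $H$. If its image in $G/HP(G)$ were finite, then $H\cap HP(G)$ would be finitely generated and so nilpotent. Then $H$ would satisfy the maximal condition, and would be nilpotent by Baer's theorem. So this image is the group required. $\Box$

{\bf Reduction to pro-$2$ groups}. By a {\it sandwich set of involutions} in a group we mean a subset $\Omega$, closed under conjugation, such that $x^{2}=(xy)^{4}=1$ for all $x,y\in\Omega$. We allow $1\in \Omega$. Consider the following statement.
\begin{quote}
${\mathcal P}$: A pro-$2$ group is finite if it is topologically generated by finitely many elements of a sandwich set of involutions.
\end{quote}

\begin{prop}\label{red}
Suppose that ${\mathcal P}$ holds. Then every sandwich group generated by finitely many involutions has a smallest subgroup of finite index, and every left $3$-Engel element of a locally graded group $G$ is in $HP(G)$.
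\end{prop}
{\bf Proof}\ \ Let $H$ be such a sandwich group. Its finite quotients are nilpotent by Baer's theorem, so they are $2$-groups. By continuity, the conjugates of the generators in the profinite completion of $H$ form a sandwich set of involutions. Thus the completion is finite, and $H$ has a smallest subgroup $N$ of finite index.

The group $N$ is finitely generated and has no proper subgroup of finite index. So if $H$ is locally graded, then $N=1$ and $H$ is finite. By a theorem of Longobardi, Maj and Smith \cite{LMS}, $G/HP(G)$ is locally graded whenever $G$ is. The second assertion now follows from Lemma \ref{power}. $\Box$

We will prove ${\mathcal P}$, and so obtain our main result.

\begin{theo}\label{main}
Every left $3$-Engel element of a locally graded group $G$ lies in $HP(G)$.
\end{theo}

The first consequence answers the analogue of the restricted Burnside problem for sandwich groups.

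\begin{coro}\label{bound}
There is a function $f$ such that any $r$ left $3$-Engel elements of a locally graded group generate a nilpotent subgroup of class at most $f(r)$. In particular there is a largest nilpotent sandwich group of each finite rank.
\end{coro}

We do not settle the problem for arbitrary groups. The second consequence says exactly what remains.

\begin{coro}\label{simple}
The following are equivalent.\\
(1) Some group $G$ has a left $3$-Engel element outside $HP(G)$.\\
(2) Some finitely generated infinite simple group $T$ has an automorphism $x$ of order $2$ such that $[t,x]^{4}=1$ for all $t\in T$.
\end{coro}

{\bf Remark}. The proof of ${\mathcal P}$ studies the action of the group on its elementary abelian normal sections. If the sandwich set is closed under commutators, then the theorem of Kostrikin and Zel'manov applies quite directly. If it cannot be enlarged to a set closed under commutators, then we find an element $h$ of order $4$ such that $(1+h)^{3}$ annihilates all these sections. The identities needed for this are proved in Sections 2 and 3. The conjugates of $h^{2}$ then satisfy the sandwich condition in a suitable graded algebra, except possibly in degrees $1$ and $2$. Section 4 shows how to deal with those two degrees, and the proof is completed in Section 5.

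\section{Sandwich sets of involutions}

In Sections 2 and 3, $G$ is a pro-$2$ group and $\Omega$ is a sandwich set of involutions in $G$. Put
\begin{align*}
\Omega_{2}&=\{[x,y]:\ x,y\in\Omega\},\\
\Omega^{\perp}&=\{v\in G:\ v^{2}=1 \mbox{ and } (xv)^{4}=1 \mbox{ for all } x\in \Omega\}.
\end{align*}
Both sets are closed under conjugation, and $\Omega\subseteq\Omega^{\perp}$. If $x\in\Omega$ and $v\in\Omega^{\perp}$, then $x$ commutes with $x^{v}$. Each element $[x,y]=xx^{y}=yy^{x}$ of $\Omega_{2}$ is thus a product of two commuting elements of $\Omega$.

\subsection{Relations in the group}

Our first lemma is the calculation that opens the proof of Theorem 2.1 in \cite{TT}.

\begin{lemm}\label{wreath}
Let $x,y\in\Omega$ commute, let $v\in\Omega^{\perp}$ and put $s=(xyv)^{4}$. Then
$$s=[x,y^{v}][y,x^{v}]=(v^{x}v^{y})^{2}.$$
Furthermore $s^{2}=1$, and $s$ is central in $\langle x,y,v\rangle$.
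\end{lemm}
{\bf Proof}\ \ The groups $\langle x,y^{v}\rangle$ and $\langle y,x^{v}\rangle$ are quotients of the dihedral group of order $8$. They centralise each other and are interchanged by $v$. As $(xyv)^{2}=(xy^{v})(yx^{v})$, we get the first formula and the last two assertions. For the second formula, conjugate $(xyv)^{2}=v^{xy}v$ by $y$. $\Box$

\begin{lemm}\label{transfer}
Let $v\in\Omega^{\perp}$, and suppose that $yy^{v}\in\Omega^{\perp}$ for all $y\in\Omega$. Then $(uv)^{4}=1$ for all $u\in\Omega_{2}$.
\end{lemm}
{\bf Proof}\ \ Write $p'=p^{v}$. For $p,q\in\Omega$ we have $p,p',pp'\in\Omega^{\perp}$, so $q,q^{p},q^{p'},q^{pp'}$ commute with each other. Since $qq^{p}=p^{q}p$, their product is
$$g(p,q):=qq^{p}q^{p'}q^{pp'}=(p^{q}p)(p^{qp'}p)=[p^{q},p'].$$
This element commutes with $q$, so it also equals $[p,(p')^{q}]$.

Let $u=xx^{y}=yy^{x}$ and $s=(uv)^{4}$. Applying Lemma \ref{wreath} to the two factorisations of $u$, we see that $s$ commutes with $x$ and that
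$$s=g(x,y')g(x,y)=g(y,x')g(y,x).$$
As $g(y,x)$ commutes with $x$, so does
$$g(y,x')=x'(x')^{y}(x')^{y'}(x')^{yy'}.$$
Now $x$ commutes with the first factor. It also commutes with the last one, since $vyy'=v^{y}\in\Omega^{\perp}$. Thus $x$ commutes with $(x')^{y}(x')^{y'}$, that is, $[x,(x')^{y}]=[x,(x')^{y'}]$. Hence $s=g(x,y)^{2}=1$. $\Box$

\subsection{The action on elementary abelian sections}

By a {\it section} we mean an elementary abelian quotient $A/B$ of open normal subgroups of $G$, regarded as a right ${\mathbb F}_{2}G$-module. Let $R$ be the quotient of the abstract group algebra ${\mathbb F}_{2}G$ by the ideal of elements that annihilate all sections.

{\bf Notation}. For group elements called $e,h,s,u,v,w,x,y,z$, the corresponding capital letter denotes the element $E=1+e$, $H=1+h$, $\ldots$, $Z=1+z$ of $R$. If $x^{2}=1$, then $X^{2}=0$ and $Xx=X$.

\begin{lemm}\label{lin}
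If $x\in\Omega$ and $v\in\Omega^{\perp}$, then $XVXV=VXVX=0$.
\end{lemm}
{\bf Proof}\ \ Let $m$ be an element of a section $A/B$, and let $g=xv$. In $G/B$ we have $x^{m}=x\cdot mX$. Since $(x^{m}v)^{4}=g^{4}=1$, it follows that
$$mXv(1+g+g^{2}+g^{3})=0.$$
In the group algebra of the dihedral group of order $8$, each of $Xv(1+g+g^{2}+g^{3})$, $XVXV$ and $VXVX$ is the sum of all the group elements. $\Box$

For $x,y\in\Omega$ we deduce that
\begin{equation}\label{basic}
X(1+x^{y})=XYX,\qquad 1+[x,y]=XY+YX+XYX+YXY.
\end{equation}

\begin{lemm}\label{local}
Let $x,p,q\in\Omega$, where $p$ and $q$ commute. Put $k=x^{p}x^{q}$ and $s=k^{2}$. Then $X(p+q)X(p+q)X=XkS$.
\end{lemm}
{\bf Proof}\ \ By (\ref{basic}) we have $X(x^{p}+x^{q})=X(p+q)X$. So the left hand side is $X(x^{p}+x^{q})^{2}=X(k+k^{-1})=XkS$. $\Box$

{\bf Definition}. An element $h\in G$ is {\it cubic} if it has order $4$, is a product of two elements of $\Omega$, and satisfies $(1+h)^{3}=0$ in $R$.

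\begin{lemm}\label{improve}
Suppose that $G$ embeds in $R$ and has a cubic element. Then $G$ has a cubic element whose square is in $\Omega^{\perp}$.
\end{lemm}
{\bf Proof}\ \ Let $h=pq$ be cubic, with $p,q\in\Omega$, and let $e=h^{2}$. Then $HE=0$, so $pE=qE$. Call this element $F$. The four elements $p$, $p^{q}=p+F$, $q$ and $q^{p}=q+F$ are in $\Omega$. Let $w\in\Omega$. By Lemma \ref{lin} we have $(1+t)WtW=0$ for each of these four elements $t$, and adding the four equations gives
$$(p+q)WFW+FW(p+q)W=0.$$
We have $(p+q)^{2}=hE=E$ and $(p+q)F=0$. Multiplying on the left by $p+q$, and then repeating the argument with all products reversed, we get
\begin{equation}\label{twist}
EWFW=WFWE=0\qquad (w\in\Omega).
\end{equation}
If $e\in\Omega^{\perp}$ we are done. Otherwise choose $x\in\Omega$ with $s=(ex)^{4}\neq 1$. By Lemma \ref{wreath}, $s$ commutes with $x,p,e$, and $k=x^{p}x^{pe}$ has square $s$. Lemma \ref{local} and (\ref{twist}) give $XkS=XFXFX=0$, and so $XS=0$. Conjugating by $p$ and by $pe$ we obtain
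$$x^{p}S=x^{pe}S=S.$$
Thus $(1+k)^{3}=(1+k)S=0$ and $k$ is cubic. For $k$ in place of $h$, both $E$ and $F$ become $S$, so (\ref{twist}) reads $SWSW=WSWS=0$. Adding these gives $(sw)^{2}=(ws)^{2}$ for all $w\in\Omega$. Hence $s\in\Omega^{\perp}$. $\Box$

\section{Identities in three involutions}

In this section we fix $x,y\in\Omega$ and $v\in\Omega^{\perp}$, and prove the two identities that will supply cubic elements. Let $M$ be a section or the dual module of a section. The identities of Lemma \ref{lin} are preserved by reversing products, so they hold on $M$ in both cases.

\subsection{An algebra of operators}

Define operators $a,b,c$ on the external direct sum $MX\oplus MY$ by
\begin{align*}
(p,q)a&=(qX,\,pY),\\
(p,q)b&=(qVX,\,pVY),\\
(p,q)c&=(pVX,\,qVY).
\end{align*}
They generate a nilpotent algebra, because $G$ acts on $M$ as a finite $2$-group. Put $\delta=ab+ba$ and $a'=a+b$, so that $(p,q)a'=(qvX,pvY)$.

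We derive some relations from Lemma \ref{lin}. By the symmetry between $x$ and $y$ it is enough to check them on $MX$. The pairs $(x,y)$, $(x,y^{v})$, $(x,v)$ and $(y,v)$ give
\begin{equation}\label{r1}
a^{3}=(a')^{3}=0,\qquad c^{2}=cb=bc=0.
\end{equation}
In particular
\begin{equation}\label{r2}
a^{2}b+aba+ba^{2}=ab^{2}+bab+b^{2}a+b^{3}.
\end{equation}
The pair $(x,v^{y})$ gives $X(yVy)XyV=VyX(yVy)X=0$. On $MX$ the maps $p\mapsto pyVyX$, $p\mapsto pyVY$ and $p\mapsto pyVX$ are $\omega=\delta+c+aca$, $b+ac$ and $c+ab$ respectively. On $MY$ the map $q\mapsto qVyX$ is $b+ca$. Therefore
$$\omega(b+ac)=(b+ca)\omega=\omega(c+ab)=0.$$
Written out, these relations are
\begin{align}
\delta b&=cac+(acab+\delta ac+aca^{2}c),\label{r3}\\
b\delta&=cac+(baca+ca\delta+ca^{2}ca),\label{r4}\\
bac+cab&=\delta ab+(acac+aca^{2}b).\label{r5}
\end{align}
All the words in brackets involve $c$ and have length at least $4$.

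Finally, the maps $p\mapsto pyvX$ and $p\mapsto pvyX$ on $MX$ are $\phi=c+aa'$ and $\psi=c+a'a$. The pairs $(x,x^{vy})$ and $(x,x^{yv})$ give $\phi\psi\phi=\psi\phi\psi=0$. Using (\ref{r1}), $ca'=ca$ and $a'c=ac$, we obtain
\begin{equation}\label{r6}
ca^{2}c+a^{2}caa'+a(a')^{2}a^{2}a'=0,
\end{equation}
together with the relation obtained by reversing these three words.

For two sums of words of the same length in $a,b,c$, we write $\equiv$ if their difference is a sum of longer words. Such congruences may be multiplied by words on either side. From (\ref{r3})--(\ref{r6}) we get
\begin{equation}\label{cong}
\begin{gathered}
\delta b\equiv b\delta\equiv cac,\qquad bac\equiv cab,\qquad ca^{2}c\equiv 0,\\
ba^{2}caa'\equiv a'aca^{2}b\equiv 0.
\end{gathered}
\end{equation}
For the second line, multiply (\ref{r6}) on the left by $b$, and its reverse on the right by $b$. Note that the system (\ref{r1}), (\ref{r2}), (\ref{cong}) is invariant under reversal.

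\begin{lemm}\label{words}
(1) A word containing $b^{2}$ is congruent to $0$ if it involves $c$. Otherwise it is congruent to the word $a^{i}b^{j}$ with the same letters.\\
(2) A word that involves $c$ and has at least three letters different from $a$ is congruent to $0$.\\
(3) We have $acac\equiv caca$. Modulo words containing $b^{2}$, we have $bab\equiv cac$ and $ba^{2}b\equiv baba$.\\
(4) Every word of length $6$ is congruent to a sum of words containing $b^{2}$.\\
(5) All words of length $7$, and all words of length $6$ that involve $c$, are equal to $0$.
\end{lemm}
{\bf Proof}\ \ (1) This follows from $ab^{2}+b^{2}a=\delta b+b\delta\equiv 0$, from $b^{2}c=cb^{2}=0$, and from $b^{2}\delta\equiv bcac=0$.

(2) Multiplying (\ref{r2}) on the left by $c$, and using (1) and reversal, we get
\begin{equation}\label{slide}
ca^{2}b\equiv caba\equiv baca,\qquad ba^{2}c\equiv abac\equiv acab.
\end{equation}
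It suffices to consider a word $t_{1}a^{i}t_{2}a^{j}t_{3}$, where $t_{1},t_{2},t_{3}\in\{b,c\}$ and one of them is $c$. By $bac\equiv cab$ and (\ref{slide}) we can assume that $t_{2}=c$. By (\ref{r1}), (\ref{slide}) and $ca^{2}c\equiv 0$ we can then assume that $i=j=1$. Four words remain, and
\begin{gather*}
cacab\equiv bacac\equiv cabac\equiv ca^{2}bc=0,\\
bacab\equiv babac\equiv (cac+ab^{2})ac\equiv cacac\equiv ca\delta b=(ca^{2}b+caba)b\equiv 0.
\end{gather*}

(3) We have $bab\equiv cac+ab^{2}$ by (\ref{cong}). Taking the commutator of (\ref{r2}) with $b$ and using (1) gives $abab\equiv baba$, and so $acac\equiv caca$. The last assertion follows on multiplying (\ref{r2}) on the left by $b$.

(4) A non-zero word of length $6$ has at least two letters different from $a$. Suppose first that it involves $c$. By (2), (\ref{cong}) and (\ref{slide}) it is congruent to $0$, to $a^{i}(cac)a^{j}$ or to $a^{i}(cab)a^{j}$, where $i+j=3$. By (3) we have $a^{i}(cac)a^{j}\equiv a^{3}cac=0$. By (2) and the second line of (\ref{cong}),
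$$a(cab)a^{2}\equiv ba^{2}ca^{2}\equiv 0,\qquad a^{2}(cab)a\equiv a^{2}ca^{2}b\equiv 0.$$
So every word of length $6$ that involves $c$ is congruent to $0$. Any other non-zero word of length $6$ contains $b^{2}$, $bab$ or $ba^{2}b$, and we apply (3).

(5) By (4) and (1), a word of length $7$ is congruent to $b^{2}$ times a form of degree $5$ in $a,a'$, in which $a$ and $a'$ may be treated as commuting. As $a^{3}=(a')^{3}=0$, it is congruent to $0$. Since the algebra is nilpotent, all words of length $7$ vanish. Congruences of length $6$ are therefore equalities, and the remaining assertion was shown in the proof of (4). $\Box$

\subsection{Two cubic identities}

Put $\mu=a+a^{2}$ and $\xi=b+c$, and define $\sigma(p,q)=p+q\in M$. Let $u=[x,y]$. By (\ref{basic}) and the definitions,
\begin{equation}\label{dict}
\begin{aligned}
mU&=\sigma\big((mX,mY)\mu\big) &&\mbox{for } m\in M,\\
(mVX,mVY)&=(p,q)\xi &&\mbox{for } m=\sigma(p,q).
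\end{aligned}
\end{equation}

\begin{prop}\label{first}
If $u\in\Omega_{2}$ and $v\in\Omega^{\perp}$, then $UVUVU=0$ and $(1+[u,v])^{3}=0$.
\end{prop}
{\bf Proof}\ \ By (\ref{dict}), the first identity follows if $\mu\xi\mu\xi\mu=0$. We use Lemma \ref{words}(5) throughout. It gives
$$\mu\xi\mu\xi\mu=a(bab+cac)a+a(bac+cab)a+a^{2}baba+aba^{2}ba+ababa^{2}.$$
By (\ref{r3}) the first term equals $a^{2}b^{2}a=a^{2}(\delta b+b\delta)$, which is $0$ by (\ref{r3}) and (\ref{r4}). By (\ref{r5}) the second term equals $a\delta aba=a^{2}baba+aba^{2}ba$, so it cancels the next two terms. The last term equals $a(b\delta)a^{2}$, which is $0$ by (\ref{r4}). Thus $UVUVU=0$.

Let $w=u^{v}$, so that $[u,v]=uw$. Then $UWU=UVUVU=0$, and conjugating by $v$ gives $WUW=0$. Since $u^{2}=w^{2}=1$, direct expansion shows that
$$(1+uw)^{3}=(UWU+WUW)wuw=0.\quad\Box$$

\begin{prop}\label{second}
Suppose that $\Omega_{2}\subseteq\Omega^{\perp}$. Let $x,y\in\Omega$ and $v\in\Omega_{2}$, and put $y'=y^{v}$ and $k=x^{y}x^{y'}$. Then $(1+k)^{3}=0$.
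\end{prop}
{\bf Proof}\ \ We can now apply Proposition \ref{first} with the roles of $u$ and $v$ exchanged, so $VUVUV=0$ for all $u\in\Omega_{2}$. This identity is its own reverse and thus holds on $M$. For $u=[x,y]$ it gives $\xi\mu\xi\mu\xi=0$, by (\ref{dict}). For $u=[x,y']$ we have
$$VUV=V(XvY+YvX+XvYvX+YvXvY)V,$$
and so we get the same relation with $a'$ in place of $a$. By parts (1)--(3) of Lemma \ref{words}, the terms of length $5$ in these two relations give
$$0\equiv babab\equiv a^{2}b^{3},\qquad 0\equiv ba'ba'b\equiv a^{2}b^{3}+b^{5}.$$
Multiplying (\ref{r2}) by $b^{2}$, we then get $ab^{4}\equiv 0$ as well. So every word of length $5$ that contains $b^{2}$ is congruent to $0$. By Lemma \ref{words}(4),(5), all words of length $6$ vanish, and congruences of length $5$ are equalities.

Let $d=a^{2}+(a')^{2}=\delta+b^{2}$. Modulo words containing $b^{2}$, Lemma \ref{words}(3) gives
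$$d^{2}\equiv abab+ba^{2}b+baba\equiv acac.$$
Hence $d^{2}b=0$ and $d^{2}a=a^{2}cac$.

Put $N=y+y'=(YV+VY)v$. For $p\in MX$ we have $pNX=pd$. Also $(pd^{2})VY=pd^{2}b=0$. Moreover $(pd^{2})YV=(pa^{2}cac)V=0$, since $V$ annihilates both components of the image of $c$. Therefore $XNXNXN$ annihilates $M$. As this holds for all sections and for their duals, the element $C=XNXNX$ of $R$ satisfies $CN=NC=0$. It follows that $C^{y}=C^{y'}$.

By Lemmas \ref{wreath} and \ref{local} we have $C=XkS$, where $s=k^{2}$ is central in $\langle x,y,y'\rangle$. Since $k^{y'}=(k^{y})^{-1}=k^{y}s$, we have $k^{y'}S=k^{y}S$. So the equation $C^{y}=C^{y'}$ gives $(x^{y}+x^{y'})S=0$. Hence $(1+k)^{3}=(1+k)S=0$. $\Box$

\section{A variant of the sandwich theorem}

All algebras in this section are over ${\mathbb F}_{2}$. An element $S$ of a Lie algebra $L$ is a {\it sandwich} if $[C,S,S]=[C,S,B,S]=0$ for all $B,C\in L$. The theorem of Kostrikin and Zel'manov \cite{KZ}, which holds in every characteristic, says that a Lie algebra generated by finitely many sandwiches is nilpotent.

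If $S^{2}=0$ in an associative algebra, then $[C,S,S]=0$ and
\begin{equation}\label{sand}
[C,S,B,S]=[C,SBS]+[B,SCS]+S[B,C]S.
\end{equation}
This gives the familiar associative form of the theorem.

\begin{lemm}\label{kz}
Let $L$ be a Lie subalgebra of a unital associative algebra ${\mathcal A}$. If $S_{1},\ldots ,S_{n}\in L$ satisfy $S_{i}^{2}=0$ and $S_{i}LS_{i}=0$, then all sufficiently long products of the $S_{i}$ are zero.
\end{lemm}
{\bf Proof}\ \ Form the split extension of ${\mathcal A}$, viewed as an abelian Lie algebra, by $L$ acting through right multiplication. There $1\in{\mathcal A}$ and $S_{1},\ldots ,S_{n}\in L$ are sandwiches, so they generate a nilpotent Lie algebra. $\Box$

We need a version in which the sandwich condition is only assumed on $[L,L,L]$.

\begin{prop}\label{variant}
Let ${\mathcal A}$ be a unital associative algebra generated by $E_{1},\ldots ,E_{r}$. Let $L$ be the Lie algebra generated by these elements and let $J=[L,L,L]$. Suppose that $E_{i}^{2}=0$ and $E_{i}JE_{i}=0$ for all $i$, and that all the elements $[E_{i},E_{j}]$ and $[E_{i},E_{j},E_{k}]$ are nilpotent. Then ${\mathcal A}$ is finite dimensional.
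\end{prop}
{\bf Proof}\ \ Suppose not. An ideal of finite codimension in a finitely generated algebra is finitely generated as a right ideal. So by Zorn's lemma we may pass to an infinite dimensional quotient in which every non-zero ideal has finite codimension. A product of two ideals of finite codimension again has finite codimension, and thus ${\mathcal A}$ is prime (compare \cite{FP}).

Let ${\mathcal A}_{0}$ be the unital subalgebra generated by $J$. Let $\Gamma$ be the group generated by the units $1+E_{i}$, and note that it spans ${\mathcal A}$. For $A\in J$ we have $(1+E_{i})A(1+E_{i})=A+[A,E_{i}]$, so $\Gamma$ normalises $J$ and ${\mathcal A}_{0}$. Let $\Sigma$ be the set of $\Gamma$-conjugates of the generators. Every $F\in\Sigma$ satisfies $F^{2}=0$, $FJF=0$ and $[J,F]\subseteq J$.

\underline{Step 1}. {\it If ${\mathcal B}$ is a locally nilpotent subalgebra with ${\mathcal A}{\mathcal B}\subseteq{\mathcal B}{\mathcal A}$, then ${\mathcal B}=0$.}

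Otherwise ${\mathcal B}{\mathcal A}$ is an ideal of finite codimension. So ${\mathcal A}={\mathcal C}+{\mathcal B}_{0}{\mathcal A}$ for some finite dimensional subspaces ${\mathcal C}\subseteq{\mathcal A}$ and ${\mathcal B}_{0}\subseteq{\mathcal B}$. We have ${\mathcal B}_{0}^{n}=0$ for some $n$. By repeated substitution ${\mathcal A}={\mathcal C}+{\mathcal B}_{0}{\mathcal C}+\cdots+{\mathcal B}_{0}^{n-1}{\mathcal C}$, which is finite dimensional.

\underline{Step 2}. {\it If $T\in{\mathcal A}$, $B\in{\mathcal A}_{0}$ and $T{\mathcal A}_{0}B=0$, then $T=0$ or $B=0$.}

Modulo $J$, the Lie algebra $L$ is spanned by the finitely many nilpotent elements $E_{i}$ and $[E_{i},E_{j}]$. By the Poincar\'e-Birkhoff-Witt theorem there is thus an integer $n$ such that ${\mathcal A}$ is spanned by the sets $C_{1}\cdots C_{m}{\mathcal A}_{0}$ with $C_{i}\in L$ and $0\leq m\leq n$. Let $I={\mathcal A}_{0}B{\mathcal A}_{0}$. Since $[L,{\mathcal A}_{0}]\subseteq{\mathcal A}_{0}$, we have $[L,I^{j+1}]\subseteq I^{j}$ for $j\geq 1$. It follows that ${\mathcal A}I^{n+1}\subseteq I{\mathcal A}$, and so $T{\mathcal A}I^{n+1}=0$.

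If $T\neq 0$, then $I^{n+1}=0$ because ${\mathcal A}$ is prime. The sum of the $\Gamma$-conjugates of $I$ is then a sum of nilpotent ideals of ${\mathcal A}_{0}$. It is locally nilpotent and $\Gamma$-invariant, so it is zero by Step 1.

\underline{Step 3}. {\it If $F\in\Sigma$ and $[J,F]=0$, then $F=0$.}

We may assume that $F$ is one of the generators. The commutators $[F,E_{i_{1}},\ldots ,E_{i_{n}}]$ with $n\geq 2$ span an ideal of $L$ that lies in $J$ and centralises $J$. In particular they commute with each other. Those with $n=2$ are nilpotent by hypothesis. The others have the form $[A,E]$, where $E$ is a generator and $A\in J$ centralises $J$. As $E[A,E]=EAE=0$, we have
$$[A,E]^{2}=AE[A,E]+E[A,E]A=0.$$
By Step 1 all these commutators vanish. Each $[F,E_{i}]$ is then central and nilpotent, hence zero. Finally $F$ is central and nilpotent, hence zero.

\underline{Step 4}. {\it For $E,F\in\Sigma$ and $B\in{\mathcal A}_{0}$ we have $(EFE)BF=EB(FEF)$.}

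It suffices to consider $B=A_{1}\cdots A_{n}$ with $A_{i}\in J$. As in \cite{Ze}, adjoin commuting scalars $\epsilon_{1},\ldots ,\epsilon_{n}$ of square zero. Let $g=(1+\epsilon_{1}A_{1})\cdots(1+\epsilon_{n}A_{n})$. The elements $gFg^{-1}-F$ and $g^{-1}Eg-E$ lie in the scalar extension of $J$. Therefore $E(gFg^{-1})E=EFE$ and $F(g^{-1}Eg)F=FEF$, whence
$$(EFE)gF=EgFg^{-1}EgF=Eg(FEF).$$
Now compare the coefficients of $\epsilon_{1}\cdots\epsilon_{n}$.

\underline{Step 5}. {\it If $E,F\in\Sigma$ and $EF$ is nilpotent, then $EFE=0$.}

Put $T_{n}=(EF)^{n}E$ and $T'=FEF$. By Step 4,
$$T_{n+1}BF=T_{n}BT'\qquad (n\geq 0,\ B\in{\mathcal A}_{0}).$$
Suppose that $T_{1}\neq 0$, and take the largest $n$ with $T_{n}\neq 0$. Then $T_{n}{\mathcal A}_{0}T'=0$, and so $T_{n}{\mathcal A}_{0}[A,T']=0$ for all $A\in J$. Expanding and using $FJF=0$, we find that $[A,T']=[[A,F],[E,F]]\in J$. By Step 2, $T'$ centralises $J$ and hence ${\mathcal A}_{0}$. Consequently
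$$T_{n}BF=T_{n-1}T'B=T_{n}FB\qquad (B\in{\mathcal A}_{0}).$$
Applying this to $B$ and to $BA$ gives $T_{n}B[A,F]=0$ for all $A\in J$. By Steps 2 and 3 we get $F=0$, contrary to $T_{1}\neq 0$.

To finish, let $E=E_{i}$. For any $C$ and $n$ we have $(EC)^{n}E=E[C,E]^{n}$. Thus $EE_{j}$ is nilpotent, and Step 5 gives $E_{i}E_{j}E_{i}=0$ for all $i,j$. Next let $C=[E_{j},E_{k}]$. The element
$$F=(1+E_{k})E_{j}(1+E_{k})=E_{j}+C$$
is in $\Sigma$, and $EFE=ECE$. So $(EF)^{n}E=(EC)^{n}E=E[C,E]^{n}$, which vanishes for large $n$. Step 5 now gives $ECE=0$. We have shown that $E_{i}LE_{i}=0$ for all $i$. By Lemma \ref{kz}, ${\mathcal A}$ is finite dimensional, a contradiction. $\Box$

\section{Proof of the main result}

By Proposition \ref{red} we have to prove ${\mathcal P}$. Suppose that $G$ is an infinite pro-$2$ group, topologically generated by elements $x_{1},\ldots ,x_{r}$ of a sandwich set of involutions $\Omega$. Every infinite finitely generated pro-$2$ group has a just infinite quotient, so we may assume that all non-trivial closed normal subgroups of $G$ are open. By Zorn's lemma we may also assume that $\Omega$ is a maximal sandwich set of involutions in $G$. We keep the notation of Section 2.

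Let $K$ be an open normal subgroup of $G$. Its Frattini subgroup is open, so every topological generating set of $K$ contains a finite one. Let $K=K_{1}\geq K_{2}\geq\cdots$ be the Zassenhaus series of $K$ (see \cite{DDMS}). Its terms are open and normal in $G$, with $[K_{i},K_{j}]\leq K_{i+j}$ and $K_{i}^{2}\leq K_{2i}$. In particular each $K_{m}/K_{2m}$ is a section. For $j\geq 0$ let
$$R_{j}=\{\rho\in R:\ (K_{m}/K_{2m})\rho\subseteq K_{m+j}/K_{2m}\mbox{ for all large } m\}.$$
These are ideals of $R$ that depend on $K$. We have $R_{i}R_{j}\subseteq R_{i+j}$, since $K_{m+i}/K_{2m}$ is a quotient of $K_{m+i}/K_{2m+2i}$. Also $1+g\in R_{j}$ for $g\in K_{j}$.

\begin{lemm}\label{lazard}
Let $g_{1},\ldots ,g_{l}$ generate $K$ topologically. There is no $n$ such that all the products $(1+g_{i_{1}})\cdots(1+g_{i_{n}})$ lie in $R_{n+1}$. Furthermore $G$ embeds in $R$.
\end{lemm}
{\bf Proof}\ \ If there were such an $n$, then $[g,g_{i_{1}},\ldots ,g_{i_{n}}]\in K_{m+n+1}$ for all $g\in K_{m}$ and all large $m$. The Lie subalgebra of $\bigoplus K_{m}/K_{m+1}$ generated by $K_{1}/K_{2}$ would then be nilpotent. By a theorem of Lazard \cite{La}, a finitely generated pro-$2$ group with this property is $2$-adic analytic. So $G$ would have a torsion-free open normal subgroup $N$ \cite{DDMS}. For $g\in N$ we have $[g,x_{i}]^{4}=(x_{i}^{g}x_{i})^{4}=1$, and thus $N$ would be central. By Schur's theorem $[G,G]$ would be finite. As $G$ is generated by finitely many involutions, $G$ would be finite, a contradiction.

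The elements of $G$ that act trivially on all sections form a closed normal subgroup. By the first part it is not open, so it is trivial. $\Box$

\subsection{The set $\Omega$ is not closed under commutators}

\begin{prop}\label{closed}
We have $\Omega_{2}\not\subseteq\Omega$.
\end{prop}
{\bf Proof}\ \ Suppose that $\Omega_{2}\subseteq\Omega$. Let $L$ be the span in $R$ of the elements $X$ with $x\in\Omega$, and let $I$ be the span of the elements $XYX$ with $x,y\in\Omega$. Both spaces are invariant under conjugation by $G$. For any $A\in R$ and $x\in\Omega$ we have
\begin{equation}\label{conj}
[A,X]=A+A^{x}+XAX.
\end{equation}
By (\ref{basic}) and (\ref{conj}), $XYX=X+X^{y}+(1+[x,y])\in L$. So $I\subseteq L$. By (\ref{conj}) again, $L$ is a Lie algebra and $I$ is an ideal of $L$.

We claim that $(XYX)L(XYX)=0$ for $x,y\in\Omega$. Let $z\in\Omega$, $p=x^{y}$ and $q=x^{z}$. The elements $p$, $q$ and $xq=[x,z]$ lie in $\Omega$ and commute with $x$. Put $P=1+p$, $Q=1+q$ and $t=[p,q]=[p,xq]$. Then $PQP=P(1+t)q$. Lemma \ref{lin}, applied to the pairs $(p,q)$ and $(p,xq)$, gives
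$$P(1+t)(1+q)=P(1+t)(1+xq)=0.$$
Adding these we get $XPQP=0$. Since $XP=XYX$ and $XQ=XZX$, this says that $XYXZXYX=0$, and the claim follows. By Lemma \ref{kz}, every finite subset of $I$ generates a nilpotent associative algebra.

By (\ref{sand}), the images of $1+x_{1},\ldots ,1+x_{r}$ in $L/I$ are sandwiches. So they generate a nilpotent Lie algebra, of class less than $n$ say. By (\ref{basic}), $1+[x,y]$ and $[X,Y]$ agree modulo $I$ for all $x,y\in\Omega$. Hence $1+g\in I$ for every commutator $g=[x_{i_{1}},\ldots ,x_{i_{n}}]$, and for every conjugate of such a commutator.

Let $K$ be the closure of $\gamma_{n}(G)$. It is open, since a nilpotent group generated by finitely many involutions is finite. So $K$ is topologically generated by finitely many elements $g_{i}$ with $1+g_{i}\in I$. All sufficiently long products of the $1+g_{i}$ vanish, which contradicts Lemma \ref{lazard}. $\Box$

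\subsection{Proof of ${\mathcal P}$}

We first show that $G$ has a cubic element. By Proposition \ref{closed} and the maximality of $\Omega$, the set $\Omega\cup\Omega_{2}$ is not a sandwich set of involutions. There are two cases.

Suppose that $\Omega_{2}\not\subseteq\Omega^{\perp}$. Choose $u\in\Omega_{2}$ and $v\in\Omega$ with $(uv)^{4}\neq 1$. Then $[u,v]=v^{u}v$ has order $4$, and it is cubic by Proposition \ref{first}.

Suppose that $\Omega_{2}\subseteq\Omega^{\perp}$. Then $(uv)^{4}\neq 1$ for some $u,v\in\Omega_{2}$. By Lemma \ref{transfer} there are $x,y\in\Omega$ with $(yy'x)^{4}\neq 1$, where $y'=y^{v}$. The element $x^{y}x^{y'}$ has order $4$ by Lemma \ref{wreath}, and it is cubic by Proposition \ref{second}.

By Lemmas \ref{improve} and \ref{lazard} we can thus choose a cubic element $h$ such that $e=h^{2}\in\Omega^{\perp}$. Since also $e\in\Omega_{2}$, Lemma \ref{wreath} gives
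\begin{equation}\label{eight}
[g,e]^{8}=(e^{g}e)^{8}=1\qquad (g\in G).
\end{equation}
The conjugates of $h$ and $e$ have the same properties.

Let $K$ be the closed normal subgroup generated by $e$. It is open, and so it is topologically generated by finitely many conjugates $e_{1},\ldots ,e_{l}$ of $e$. Form the graded algebra $\bigoplus_{j\geq 0}R_{j}/R_{j+1}$ for this $K$. Let $\bar{E}_{i}\in R_{1}/R_{2}$ be the image of $1+e_{i}$, and let ${\mathcal A}$ be the unital subalgebra generated by $\bar{E}_{1},\ldots ,\bar{E}_{l}$. We verify the hypotheses of Proposition \ref{variant}.

Clearly $\bar{E}_{i}^{2}=0$. From the identity
$$1+[g,g']=(g'g)^{-1}[1+g,1+g']$$
we see that $[\bar{E}_{i_{1}},\ldots ,\bar{E}_{i_{j}}]$ is the image in $R_{j}/R_{j+1}$ of $Z=1+z$, where $z=[e_{i_{1}},\ldots ,e_{i_{j}}]\in K_{j}$. For $j\geq 2$ we have $Z^{8}=1+z^{8}=0$ by (\ref{eight}), so these Lie commutators are nilpotent.

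It remains to show that $EZE\in R_{j+3}$ whenever $z\in K_{j}$ and $j\geq 3$; the same will then hold for each $e_{i}$ by conjugation. As $1+h+h^{2}+h^{3}=H^{3}$ annihilates $K_{j}/K_{2j}$, we have $zz^{h}z^{h^{2}}z^{h^{3}}\in K_{2j}$. The map $g\mapsto 1+g$ is a homomorphism from $K_{j}$ to the additive group $R_{j}/R_{2j}$. Since $h^{2}=1+E$ and $h^{3}=h+E$, it follows that
$$EZH+HZE+EZE=\sum_{i=0}^{3}h^{-i}Zh^{i}\in R_{2j}.$$
Multiply on the left by $H$. As $HE=0$ and $H^{2}=E$, we get $EZE\in R_{2j}\subseteq R_{j+3}$, as required.

By Proposition \ref{variant} the graded algebra ${\mathcal A}$ is finite dimensional. So for some $n$ all the products $(1+e_{i_{1}})\cdots(1+e_{i_{n}})$ lie in $R_{n+1}$. This contradicts Lemma \ref{lazard}, and completes the proof of ${\mathcal P}$ and of Theorem \ref{main}. $\Box$

\subsection{Proofs of the corollaries}

{\bf Proof of Corollary \ref{bound}}\ \ The subgroups in question are nilpotent by Theorem \ref{main}. Suppose that $G_{n}=\langle a_{n,1},\ldots ,a_{n,r}\rangle$, $n\geq 1$, are such subgroups, of unbounded class. Their Cartesian product is residually finite, and the $r$ sequences $(a_{n,i})_{n\geq 1}$ are left $3$-Engel elements of it. By Theorem \ref{main} they generate a nilpotent group. This group maps onto every $G_{n}$, a contradiction. The last assertion follows because the generators of a sandwich group are left $3$-Engel. $\Box$

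{\bf Proof of Corollary \ref{simple}}\ \ Assume (2). In $T\rtimes\langle x\rangle$ we have $[g,x,x,x]=[g,x]^{4}=1$ for all $g$. The normal closure of $x$ contains $T$, so it is not locally nilpotent. Thus (1) holds.

Assume (1). By Lemma \ref{power} there is an infinite sandwich group $G$ generated by finitely many involutions $x_{1},\ldots ,x_{r}$. Passing to a quotient, we may assume that all its non-trivial normal subgroups have finite index. By Proposition \ref{red}, $G$ has a smallest subgroup $N$ of finite index. Then $N$ is a minimal normal subgroup of $G$ with no non-trivial finite quotient.

As $N$ is finitely generated, it has a maximal normal subgroup. The finitely many $G$-conjugates of this subgroup intersect trivially. So $N$ is a direct product of finitely many finitely generated infinite simple groups, which $G$ permutes transitively. Let $T$ be one of them. If $T^{x_{i}}\neq T$, then $1=[t,x_{i}]^{4}=t^{-4}(t^{x_{i}})^{4}$ for all $t\in T$. Then $T$ has exponent dividing $4$ and is finite by Sanov's theorem \cite{Sa}, a contradiction. Hence $N=T$. Since $T$ is not central in $G$, some $x_{i}$ induces an automorphism of $T$ of order $2$, and (2) holds. $\Box$

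\begin{thebibliography}{99}
\bibitem{Ab} A. Abdollahi, Left 3-Engel elements in groups, {\it J. Pure Appl. Algebra} {\bf 188} (2004), 1--6.
\bibitem{Baer} R. Baer, Engelsche Elemente Noetherscher Gruppen, {\it Math. Ann.} {\bf 133} (1957), 256--270.
\bibitem{BS} R. Bastos and D. Silveira, Bounded Engel elements in residually finite groups, arXiv:1812.04521.
\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, {\it Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.
\bibitem{FP} J. Farina and C. Pendergrass, A few properties of just infinite algebras, {\it Comm. Algebra} {\bf 35} (2007), 1703--1707.
\bibitem{Gr} K. W. Gruenberg, Residual properties of infinite soluble groups, {\it Proc. London Math. Soc.} (3) {\bf 7} (1957), 29--62.
\bibitem{HT} A. Hadjievangelou and G. Traustason, Sandwich groups and (strong) left 3-Engel elements in groups, arXiv:2303.16693.
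\bibitem{JT} E. Jabara and G. Traustason, Left 3-Engel elements of odd order in groups, {\it Proc. Amer. Math. Soc.} {\bf 147} (2019), 1921--1927.
\bibitem{KZ} A. I. Kostrikin and E. I. Zel'manov, A theorem on sandwich algebras, {\it Trudy Mat. Inst. Steklov.} {\bf 183} (1990), 106--111.
\bibitem{La} M. Lazard, Groupes analytiques $p$-adiques, {\it Publ. Math. IH\'ES} {\bf 26} (1965), 389--603.
\bibitem{LMS} P. Longobardi, M. Maj and H. Smith, A note on locally graded groups, {\it Rend. Sem. Mat. Univ. Padova} {\bf 94} (1995), 275--277.
\bibitem{NTT} M. Noce, G. Tracey and G. Traustason, A left 3-Engel element whose normal closure is not nilpotent, arXiv:1811.12074.
\bibitem{Sa} I. N. Sanov, Solution of Burnside's problem for exponent 4, {\it Leningrad State Univ. Annals, Math. Ser.} {\bf 10} (1940), 166--170.
\bibitem{STT} P. Shumyatsky, A. Tortora and M. Tota, Engel groups with an identity, arXiv:1805.12411.
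\bibitem{TT} G. Tracey and G. Traustason, Left 3-Engel elements in groups of exponent 60, {\it Internat. J. Algebra Comput.} {\bf 28} (2018); arXiv:2001.06221.
\bibitem{Tr} G. Traustason, Left 3-Engel elements in groups of exponent 5, {\it J. Algebra} {\bf 414} (2014), 41--71.
\bibitem{Ze} E. Zelmanov, Lie algebras and torsion groups with identity, {\it J. Comb. Algebra} {\bf 1} (2017), 289--340.
\end{thebibliography}
\end{document}
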